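# Deciding soundness of free-choice workflow nets in linear time via relaxations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free-choice nets are a classical subclass of Petri nets, widely used to model business processes. Their central decision problems are soundness, well-formedness, and liveness together with boundedness. The best known time bound for these problems is quadratic and dates from the 1990s. We show that all three can be decided in linear time by a randomised algorithm with one-sided error. We also settle their exact complexity: the first two are NL-complete and the third is LOGCFL-complete. Finally, we improve the cubic bound in the shortest sequence theorem of Desel and Esparza to a tight quadratic bound. All results come from one relaxation, which forgets synchronisation.

## 1 Introduction

A *workflow net* is a Petri net that describes how a case of a business process travels from an initial place $\mathsf i$ to a final place $\mathsf f$. It is *$1$-sound* if, whatever has happened since the marking $\{\mathsf i:1\}$, the marking $\{\mathsf f:1\}$ can still be reached [1]. Starting with $k$ tokens gives *$k$-soundness*. Requiring this for all $k$, or for some $k$, gives *generalised* and *structural* soundness. On arbitrary workflow nets, these properties are PSPACE- or EXPSPACE-complete [5].

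*Free-choice nets.* Many models met in practice are *free-choice*: transitions that share an input place share all their input places. Blondin, Mazowiecki and Offtermatt [6] completed the proof that the above notions coincide on such nets. They also showed that these notions coincide with *continuous soundness*, which they test with an SMT solver. Their tool scaled almost linearly on free-choice benchmarks, but it comes with no such guarantee. We ask what soundness of free-choice nets really costs.

This question is older than workflow nets. Soundness is a special case of being *live and bounded*, and the structural core of that property is *well-formedness*, the existence of a live and bounded marking. Both have been studied since Hack's thesis [16]. Esparza and Silva [13] gave a polynomial-time liveness test for bounded free-choice nets. The rank theorem (see [10]) led to the $O(|P||T||F|)$ algorithm of Kemper and Bause [19], where $P$, $T$ and $F$ are the places, transitions and arcs. Kovalyov [20] obtained $O(|P||T|)$. This is the best bound we know of, and it is quadratic on sparse nets. Recent work gives a cubic soundness test with diagnostics [22] and a new structural treatment of well-formedness [18].

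*Linear time.* We decide soundness, well-formedness, and liveness with boundedness in time $O(|P|+|T|+|F|)$. The algorithm consists of a few graph searches and one pass of modular additions. It always accepts positive instances, and it accepts a negative instance with polynomially small probability. By [6], it decides all the notions of soundness above.

The same method decides in linear time whether a marking is reachable in a sound free-choice workflow net. A quadratic (deterministic) bound was recently obtained for the acyclic case [23].

*Exact complexity.* To our knowledge, the best known complexity class for the three problems was P. We show that, on free-choice nets:

- soundness and well-formedness are NL-complete;
- being live and bounded is LOGCFL-complete.

In particular, all three problems are in $\mathrm{NC}^2$. The closest earlier result is the NL-completeness of soundness for deterministic negotiations [12]. These correspond to free-choice nets that come with a decomposition into sequential agents. An arbitrary free-choice workflow net need not have one, and may even be unbounded.

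*Short runs.* The shortest sequence theorem of Desel and Esparza [10, 11] concerns live free-choice nets whose places never exceed $b$ tokens. It says that each reachable marking can be reached in at most $b\,|T|(|T|+1)(|T|+2)/6$ steps. The known lower bound is quadratic in $|T|$, and we are not aware of later progress on this gap. We close it by proving the upper bound $(b+1)|T|^2$.

*Relaxations.* A free-choice net splits into clusters. Each cluster synchronises some places and then chooses a transition. Our relaxation keeps only one place per cluster, selected by a forward search from a root cluster. Symmetrically, a backward search selects one transition per cluster. The key fact is that, in a well-formed net, *any* two such selections cut out a triangular submatrix of the incidence matrix, of maximal rank. So Gaussian elimination is unnecessary, and the rank theorem reduces to a single back substitution.

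Several ingredients are borrowed. Selections of one node per cluster are the allocations of [10, 16, 18]. Routing probabilities and nonnegative matrices were applied to free-choice nets in [8, 15]. Testing a matrix identity on a random vector is due to Freivalds [14]. Our bound on runs uses last exits, as in the BEST theorem on Eulerian circuits [2].

*Organization.* Section 2 fixes notation and states the known results that we use. Section 3 develops the relaxation. Sections 4, 5 and 6 apply it to the linear-time algorithm, exact complexity and short runs. Section 7 concludes. The hardness proofs are in the appendix.

## 2 Preliminaries

Vectors and matrices are compared entrywise. A vector is *positive* if all its entries are positive, and *semi-positive* if it is nonnegative and nonzero. We write $\mathrm{sr}(A)$ for the spectral radius of $A$. We use the following facts about a nonnegative square matrix $A$ [4, Chap. 2].

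- **(PF1)** $\mathrm{sr}(A)$ is an eigenvalue of $A$. It is continuous in $A$, and it does not increase when passing to a principal submatrix.
- **(PF2)** If $Ax=x$ for a positive vector $x$, then $\mathrm{sr}(A)=1$.
- **(PF3)** If $A$ is irreducible, then it has a positive left eigenvector for $\mathrm{sr}(A)$, and $\mathrm{sr}(B)>\mathrm{sr}(A)$ whenever $B\ge A$ and $B\neq A$.

### 2.1 Petri nets

A *Petri net* $\mathcal N=(P,T,F)$ has disjoint finite sets of places and transitions, and arcs $F\colon (P\times T)\cup(T\times P)\to\{0,1\}$. As in [6], arcs have no weights. The *size* of $\mathcal N$ is its number of nodes and arcs. As in [10], nets are connected and have at least one place and one transition. We write ${}^\bullet v$ and $v^\bullet$ for the sets of inputs and outputs of a node $v$.

The *effect* of a transition is given by $\Delta(t)[p]=F(t,p)-F(p,t)$. For $x\in\mathbb Q^T$, let $\Delta(x)=\sum_t x[t]\Delta(t)$. A *marking* is a vector $m\in\mathbb N^P$. If $m$ marks every place of ${}^\bullet t$, then $t$ can *fire*, which leads to $m+\Delta(t)$. A *run* is a sequence of firings, and its *Parikh vector* counts the occurrences of each transition. We write $m\to^* m'$ if some run leads from $m$ to $m'$.

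The marked net $(\mathcal N,m)$ is *bounded* if it has finitely many reachable markings. A transition is *live* if it can eventually be fired from every reachable marking, and $(\mathcal N,m)$ is *live* if all its transitions are. The net $\mathcal N$ is *well-formed* if $(\mathcal N,m)$ is live and bounded for some $m$.

The *incidence matrix* has the vectors $\Delta(t)$ as columns, and $\mathrm{rank}(\mathcal N)$ is its rank. A *transition invariant* is a vector $x\in\mathbb Q^T$ with $\Delta(x)=0$. A *place invariant* is a vector $y\in\mathbb Q^P$ with $y\cdot\Delta(t)=0$ for all $t$. A *siphon* is a nonempty set $S\subseteq P$ such that every transition with an output in $S$ has an input in $S$. A *trap* is defined with inputs and outputs exchanged.

### 2.2 Free-choice nets

A net is *free-choice* if ${}^\bullet s\cap{}^\bullet t\neq\emptyset$ implies ${}^\bullet s={}^\bullet t$ for all $s,t\in T$. The nodes of a strongly connected free-choice net are partitioned into a set $C$ of *clusters*. A cluster $c$ consists of nonempty sets $P_c\subseteq P$ and $T_c\subseteq T$, with ${}^\bullet t=P_c$ for every $t\in T_c$. For $x\in\mathbb Q^T$, we write $x(c)=\sum_{t\in T_c}x[t]$.

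**Proposition 1 ([10, Chaps. 2, 5, 6]).** *Let $\mathcal N$ be a free-choice net.*

1. *(Rank theorem.) $\mathcal N$ is well-formed iff it is strongly connected, it has a positive place invariant and a positive transition invariant, and $\mathrm{rank}(\mathcal N)=|C|-1$.*
2. *If $\mathcal N$ is well-formed, then every $(\mathcal N,m)$ is bounded, and the following are equivalent: $(\mathcal N,m)$ is live; $m$ marks some place of every siphon; $y\cdot m>0$ for every semi-positive place invariant $y$.*

The *dual* of $\mathcal N$ is obtained by exchanging places with transitions and reversing all arcs. If $\mathcal N$ is strongly connected and free-choice, then so is its dual. The dual has the same clusters and the transposed incidence matrix. By the rank theorem, it is well-formed iff $\mathcal N$ is.

### 2.3 Workflow nets

A *workflow net* has a place $\mathsf i$ without inputs and a place $\mathsf f\neq\mathsf i$ without outputs, and all its nodes lie on paths from $\mathsf i$ to $\mathsf f$. It is *$k$-sound* if $\{\mathsf i:k\}\to^* m$ implies $m\to^*\{\mathsf f:k\}$. It is *generalised sound* if this holds for all $k\ge1$, and *structurally sound* if it holds for some $k\ge 1$. It is *continuously sound* if it is $1$-sound when transitions may fire by fractional amounts.

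The *short-circuit net* $\mathcal N_{sc}$ has one more transition $t_{sc}$, which moves a token from $\mathsf f$ to $\mathsf i$. It is strongly connected, and it is free-choice if $\mathcal N$ is.

**Proposition 2.** *For a free-choice workflow net $\mathcal N$, each of $1$-soundness, generalised soundness, structural soundness and continuous soundness holds iff $(\mathcal N_{sc},\{\mathsf i:1\})$ is live and bounded.*

*Proof.* The four notions coincide by [6, Sect. 6]. By [5, Prop. 3.2], $\mathcal N$ is $1$-sound iff $(\mathcal N_{sc},\{\mathsf i:1\})$ is bounded and $t_{sc}$ is live. A live transition excludes deadlocks, and a bounded, strongly connected, deadlock-free free-choice net is live [10, Chap. 4]. ∎

We simply call such nets *sound*. In a sound net, the only reachable marking of $\mathcal N_{sc}$ that marks $\mathsf f$ is $\{\mathsf f:1\}$. Otherwise $t_{sc}$ would lead strictly above $\{\mathsf i:1\}$, contradicting boundedness.

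*Example 1.* Consider the free-choice workflow net with transitions
$$s_1\colon \mathsf i\to p_1+p_4,\qquad s_2\colon \mathsf i\to p_2+p_3,$$
$$t_1\colon p_3\to p_1,\qquad t_2\colon p_4\to p_2,\qquad t_3\colon p_1+p_2\to\mathsf f .$$
It is sound. It becomes unsound if $s_2$ produces $p_1$ instead of $p_2$. ◁

## 3 Relaxing synchronisation

Fix a strongly connected free-choice net $\mathcal N$. For a cluster $r$, called the *root*, let $C_r=C\setminus\{r\}$.

*Allocations.* An *allocation* $\alpha$ picks a transition $\alpha(c)\in T_c$ in each cluster. More generally, a *routing* is a map $\rho\colon T\to\mathbb Q_{\ge0}$ that sums to $1$ on each $T_c$. We view allocations as routings with values in $\{0,1\}$. Let $\Delta_\rho(c)=\sum_{t\in T_c}\rho(t)\Delta(t)$.

The graph $G_\rho$ on $C$ has an edge $c\to d$ if some $t\in T_c$ with $\rho(t)>0$ has an output in $P_d$. We say that $\rho$ *points to* $r$ if every cluster reaches $r$ in $G_\rho$.

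*Place allocations.* A *place allocation* $\beta$ picks a place $\beta(c)\in P_c$ in each cluster. The graph $G^\beta$ on $C$ has an edge $c\to d$ if $\beta(d)$ is an output of some $t\in T_c$. We say that $\beta$ *points away from* $r$ if $r$ reaches every cluster in $G^\beta$. Equivalently, $\beta$ is an allocation of the dual net that points to $r$.

For every root, a backward breadth-first search yields an allocation pointing to it, and a forward search yields a place allocation pointing away from it. Both take linear time.

*The relaxation.* Given $r$ and $\beta$, we relax $\mathcal N$ by keeping only the places of $\beta(C_r)$. Every transition then has at most one input. For a routing $\rho$, define the nonnegative $C\times C$ matrix $A_{\rho,\beta}$ by
$$A_{\rho,\beta}[d,c]=\sum_{t\in T_c}\rho(t)\,F(t,\beta(d)).$$
The place $\beta(d)$ is consumed exactly by the transitions of $T_d$. Hence
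$$\Delta_\rho(c)[\beta(d)]=(A_{\rho,\beta}-I)[d,c].\tag{1}$$

**Lemma 1.** *Suppose that $\mathcal N$ has a positive place invariant, and let $\rho$ point to $r$. There is a vector $x^*\in\mathbb Q_{\ge0}^C$, whose support is the set of clusters reachable from $r$ in $G_\rho$, such that every solution of*
$$\sum_{c\in C}x[c]\,\Delta_\rho(c)=0\tag{2}$$
*is a multiple of $x^*$. In particular, the vectors $\Delta_\rho(c)$ with $c\in C_r$ are linearly independent. If $\mathcal N$ is well-formed, then $x^*$ is a solution of (2).*

*Proof.* Let $y$ be a positive place invariant and let $w[c]=\sum_{p\in P_c}y[p]$. Define
$$Q[c,d]=\frac1{w[c]}\sum_{t\in T_c}\rho(t)\sum_{p\in t^\bullet\cap P_d}y[p].$$
Since $y$ is an invariant, $Q$ is a stochastic matrix. Its graph is $G_\rho$. Every cluster reaches $r$, so this Markov chain has a single recurrent class, namely the clusters reachable from $r$. Thus the solutions of $\mu Q=\mu$ are the multiples of one distribution $\mu^*$, whose support is this class. Let $x^*[c]=\mu^*[c]/w[c]$.

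Let $x$ solve (2). Multiply the coordinate $p$ of (2) by $y[p]$ and sum over $p\in P_d$. This gives $\sum_c x[c]w[c]Q[c,d]=x[d]w[d]$ for every $d$. So $x$ is a multiple of $x^*$. Independence follows because $x^*[r]>0$. If $\mathcal N$ is well-formed, then $\mathrm{rank}(\mathcal N)<|C|$, so (2) has a nonzero solution. ∎

The next lemma says that, in a well-formed net, the relaxation creates no new transition invariants.

**Lemma 2.** *Let $\mathcal N$ be well-formed, let $\beta$ point away from $r$, and let $x\in\mathbb Q^T$. If $\Delta(x)$ vanishes on $\beta(C_r)$, then $\Delta(x)=0$.*

*Proof.* By Lemma 1 applied to the dual net, the rows $\beta(C_r)$ of the incidence matrix are independent. There are $|C|-1=\mathrm{rank}(\mathcal N)$ of them, so they span all rows. ∎

**Lemma 3.** *Let $\mathcal N$ be well-formed. For every routing $\rho$ and every place allocation $\beta$, all principal submatrices of $A_{\rho,\beta}$ have spectral radius at most $1$.*

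*Proof.* If $\rho$ is positive, then $G_\rho$ is strongly connected, and Lemma 1 gives a positive solution $x$ of (2). By (1), $A_{\rho,\beta}\,x=x$, so $\mathrm{sr}(A_{\rho,\beta})=1$ by (PF2). Every routing is a limit of positive ones, and we conclude by (PF1). ∎

### 3.1 A characterisation of well-formedness

Let $\alpha$ point to $r$ and let $\beta$ point away from $r$. Their *skeleton* is the graph on $C_r$ with an edge $c\to d$ iff $\beta(d)\in\alpha(c)^\bullet$. Self-loops count as cycles.

**Theorem 1.** *For any such $r$, $\alpha$ and $\beta$, the net $\mathcal N$ is well-formed iff*

- *(a) the skeleton is acyclic, and*
- *(b) every $\Delta(t)$ lies in the span of $\{\Delta(\alpha(c)) : c\in C_r\}$.*

*Proof.* Let $A$ be the restriction of $A_{\alpha,\beta}$ to $C_r$. It is the transposed adjacency matrix of the skeleton, so (a) holds iff $A$ is nilpotent.

⇒) By Lemma 1, the $|C|-1$ vectors in (b) are independent. So (b) follows from the rank theorem.

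Suppose that $Ax=x$ with $x\in\mathbb Q^{C_r}$. By (1), the vector $\sum_{c\in C_r}x[c]\Delta(\alpha(c))$ vanishes on $\beta(C_r)$. By Lemma 2 it is zero, and so $x=0$ by independence. Thus $1$ is not an eigenvalue of $A$. Lemma 3 and (PF1) give $\mathrm{sr}(A)<1$. The integer matrices $A^j$ therefore tend to $0$, so $A$ is nilpotent.

⇐) By (a), the matrix $A-I$ is invertible. By (1), it is a submatrix of the incidence matrix. Together with (b), this gives $\mathrm{rank}(\mathcal N)=|C|-1$. It remains to find positive invariants.

We have $\mathrm{sr}(A)=0$. By continuity, there is a positive routing $\rho$, close to $\alpha$, such that the restriction $B$ of $A_{\rho,\beta}$ to $C_r$ has $\mathrm{sr}(B)<1$. Since $\mathrm{rank}(\mathcal N)<|C|$, equation (2) has a nonzero solution $x$ for this routing. Let $x'$ be the restriction of $x$ to $C_r$, and let $v$ be the restriction to $C_r$ of column $r$ of $A_{\rho,\beta}$. By (1), $x'=Bx'+x[r]\,v$, and hence
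$$x'=x[r]\sum_{j\ge0}B^jv .$$
As $x\neq0$, we have $x[r]\neq0$, and we may scale $x$ so that $x[r]=1$.

Since $\rho$ is positive, every edge of $G^\beta$ gives a positive entry of $A_{\rho,\beta}$. Every $d\in C_r$ is reached from $r$ by a simple path of $G^\beta$, so $x'$ is positive. Giving each $t\in T_c$ the value $\rho(t)x[c]$ yields a positive transition invariant.

This construction used only (a) and the value of the rank. Both carry over to the dual net, where $\alpha$ and $\beta$ exchange roles and the skeleton is reversed. So $\mathcal N$ also has a positive place invariant, and the rank theorem applies. ∎

The following fact is classical [10, 16]: it says that certain subnets are T-components. Theorem 1 gives a short proof.

**Lemma 4.** *Let $\mathcal N$ be well-formed, let $\alpha$ point to $r$, and let $K$ be the set of clusters reachable from $r$ in $G_\alpha$. Then $\sum_{c\in K}\Delta(\alpha(c))=0$.*

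*Proof.* Let $x^*$ be the solution of (2) given by Lemma 1. Its support is $K$. Choose $\beta$ pointing away from $r$. As above, the restriction of $x^*$ to $C_r$ equals $x^*[r]\sum_jA^jv$, where now $A$ is nilpotent and both $A$ and $v$ are integral. So $x^*[c]/x^*[r]$ is an integer for every $c$.

The allocation $\alpha$ also points to every $c\in K$. By the same argument, $x^*[r]/x^*[c]$ is an integer. Hence $x^*$ is constant on $K$. ∎

### 3.2 Trees

Without synchronisation, runs become derivation trees. Let $\beta$ point away from $r$, and let $U\subseteq T$. A *$U$-tree* is a finite tree whose nodes are labelled by transitions of $U$. A node labelled $t$ has one child for each $d\in C_r$ with $\beta(d)\in t^\bullet$, labelled by a transition of $T_d$, and no other children. A cluster $c\in C$ is *productive* if the top node of some $U$-tree has its label in $T_c$.

**Lemma 5.** *Let $\mathcal N$ be well-formed, and let $r$, $\beta$ and $U$ be as above.*

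1. *If $r$ is productive, then a $U$-tree with at most $|C|$ nodes witnesses this, and $\sum_{t\in U'}\Delta(t)=0$ for some nonempty $U'\subseteq U$.*
2. *Otherwise, there is a set $W\subseteq\beta(C_r)$ such that $x(r)\le\sum_{p\in W}\Delta(x)[p]$ for every $x\ge0$ with support in $U$.*

*Proof.* (1) For each productive cluster $c$, let $\alpha(c)$ be the top label of a witness of minimal height. Define $\alpha$ arbitrarily elsewhere. By induction on the minimal height, every productive cluster has a witness whose labels all lie in the image of $\alpha$. Take such a witness for $r$, and let $x[c]$ be its number of nodes labelled $\alpha(c)$. Then $x[r]=1$.

For $d\in C_r$, the number of nodes whose label produces $\beta(d)$ is $x[d]$. So $\sum_cx[c]\Delta(\alpha(c))$ vanishes on $\beta(C_r)$, and it is zero by Lemma 2. Let $K$ be the support of $x$. Since the total effect is zero, no edge of $G_\alpha$ leaves $K$. The tree shows that $r$ reaches all of $K$ in $G_\alpha$.

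We claim that every cluster of $K$ reaches $r$. Let $K'\subseteq K$ consist of those that do not, and suppose that $K'\neq\emptyset$. No edge leaves $K'$. Weigh the tokens in the places of $K'$ by a positive place invariant. For $c\in K'$, the transition $\alpha(c)$ preserves this weight. For $c\in K\setminus K'$, it does not decrease the weight, and for some such $c$ it increases it, because $r$ reaches $K'$. This contradicts the total effect being zero.

Now redefine $\alpha$ outside $K$ by a backward search from $K$. Then $\alpha$ points to $r$, and $K$ is the set of clusters reachable from $r$. By Lemmas 1 and 4, and since $x[r]=1$, the vector $x$ is the indicator of $K$. So the tree has $|K|$ nodes, and we take $U'=\alpha(K)$.

(2) Let $W$ consist of the places $\beta(d)$ with $d\in C_r$ unproductive. Let $t\in U\cap T_c$. If $c$ is productive or $c=r$, then $t$ consumes no token from $W$. Otherwise it consumes exactly one. If $c$ is unproductive, then $t$ produces a token in $W$, since otherwise a witness for $c$ could be built with $t$ on top. So $\sum_{p\in W}\Delta(t)[p]$ is always at least $0$, and it is at least $1$ when $c=r$. Multiply by $x[t]$ and sum over $t$. ∎

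## 4 Using the relaxation for a linear-time algorithm

Let $n$ be the size of the input net, given by adjacency lists. We work on the usual RAM with $\Theta(\log n)$-bit words, where an arithmetic operation or drawing a random word takes constant time. Token counts are assumed to fit in a word.

**Theorem 2.** *Fix an integer $a\ge1$. Each of the following can be decided by a randomised algorithm in worst-case time $O(n)$:*

1. *whether a free-choice net is well-formed;*
2. *whether a marked free-choice net is live and bounded;*
3. *whether a free-choice workflow net is sound.*

*Positive instances are always accepted. Negative instances are accepted with probability $O(n^{-a})$.*

*Proof.* (1) Let $M$ be the least power of two with $M\ge n^{a+2}$. The algorithm is as follows.

- *Step 1.* Reject if $\mathcal N$ is not strongly connected. Compute the clusters and pick any root $r$. Compute $\alpha$ pointing to $r$ and $\beta$ pointing away from $r$. Call a place *free* if it is not in $\beta(C_r)$.
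- *Step 2.* Sort the skeleton topologically. Reject if it has a cycle.
- *Step 3.* Draw a uniform prime $q\in(M,2M]$. For each free place $p$, independently draw a uniform integer $y[p]\in[0,M)$.
- *Step 4.* For each $c\in C_r$, in reverse topological order, set
$$y[\beta(c)]:=\sum_{p\in\alpha(c)^\bullet}y[p]-\sum_{p\in P_c\setminus\{\beta(c)\}}y[p]\pmod q .$$
- *Step 5.* Accept iff $y\cdot\Delta(t)\equiv0\pmod q$ for every $t\in T$.

Step 4 is well defined. Each place on the right is either free or of the form $\beta(d)$, where $d$ is a successor of $c$ in the skeleton.

*Running time.* Each step inspects each node and arc a constant number of times. To draw $q$, we sample $O(\log^2n)$ integers from $(M,2M]$ and take the first prime among them. This takes polylogarithmic time [3]. The interval contains $\Omega(M/\log M)$ primes, so with a suitable constant, no sample is prime with probability at most $n^{-a}$. In that case we accept.

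*Correctness.* By Theorem 1, we may assume that (a) holds, and we must show that Step 5 tests (b). For a free place $u$, let $y_u\in\mathbb Z^P$ be the result of Step 4 without reduction modulo $q$, starting from the value $1$ on $u$ and $0$ on the other free places.

The equations of Step 4 say exactly that $y\cdot\Delta(\alpha(c))=0$ for all $c\in C_r$, and they determine $y$ from its free values. So the vectors $y_u$ span the orthogonal complement of the space in (b). Therefore (b) holds iff $y_u\cdot\Delta(t)=0$ for all $u$ and $t$.

The algorithm computes $y\equiv\sum_u y[u]\,y_u\pmod q$. If (b) holds, it accepts. Otherwise, fix $u$ and $t$ such that $e=y_u\cdot\Delta(t)$ is nonzero. Each assignment in Step 4 multiplies the largest absolute value by at most $2n$, so $|e|\le(2n)^n$. Since $M\ge2n$, at most $n$ primes above $M$ divide $e$. Thus $q$ divides $e$ with probability $O(n\log M/M)=O(n^{-a})$.

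If $q$ does not divide $e$, fix all free values except $y[u]$. At most one of the $M$ choices of $y[u]$ passes the test for $t$. The total error is therefore $O(n^{-a})$.

(2) By Proposition 1, it suffices to test well-formedness and then check that every siphon is marked. The second test is standard. Inductively, call a place *reached* if it is marked, or if it is an output of a transition whose inputs are all reached. No place of an unmarked siphon is reached, and the unreached places, if there are any, form an unmarked siphon. With one counter per transition, the reached places are computed in linear time.

(3) This follows from (2) and Proposition 2. ∎

*Example 2.* Take the short-circuit net of Example 1, rooted at the cluster of $\mathsf f$. Let $\alpha$ choose $s_1$ over $s_2$, and let $\beta$ choose $p_1$ over $p_2$. The free places are $p_2$ and $\mathsf f$. Step 4 gives
$$y[p_1]=y[p_3]=y[\mathsf f]-y[p_2],\qquad y[p_4]=y[p_2],\qquad y[\mathsf i]=y[\mathsf f].$$
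All tests of Step 5 succeed. In the unsound variant, $y\cdot\Delta(s_2)=y[\mathsf f]-2y[p_2]$, which is nonzero with high probability. ◁

The same vector $y$ answers reachability queries. A marked net is *cyclic* if its initial marking can be reached from every reachable marking.

**Corollary 1.** *Given a live, bounded and cyclic free-choice net $(\mathcal N,m_0)$ and a marking $m$, one can decide whether $m_0\to^*m$ with the guarantees of Theorem 2. The same holds for a sound free-choice workflow net with $m_0=\{\mathsf i:1\}$.*

*Proof.* Desel and Esparza [9] showed that $m_0\to^*m$ iff $m$ marks every trap and $m-m_0$ is orthogonal to all place invariants. Traps are handled like siphons. The place invariants are spanned by the vectors $y_u$, so we test whether $y\cdot(m-m_0)\equiv0\pmod q$. The error analysis is the same, with $|e|\le(2n)^{n+O(1)}$.

For a sound workflow net, $(\mathcal N_{sc},\{\mathsf i:1\})$ is live, bounded and cyclic. It has the same reachable markings as $(\mathcal N,\{\mathsf i:1\})$, because $t_{sc}$ only fires from $\{\mathsf f:1\}$. ∎

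*Remark 1.* Removing the randomness would solve a case of matrix product verification. Let $X$ and $Y$ be $k\times k$ matrices over $\{0,1\}$ without zero rows or columns. Consider the workflow net with the transitions
$$\mathsf i\to\sum_j X[h,j]\,u_j\ \text{ for each } h,\qquad u_j\to\sum_l Y[j,l]\,v_l\ \text{ for each } j,\qquad \sum_l v_l\to\mathsf f .$$
It is free-choice, and it is sound iff the integer product $XY$ is the all-ones matrix. We know of no deterministic way to verify this identity in time $O(k^2)$.

## 5 Using the relaxation for exact complexity

### 5.1 Well-formedness and soundness

Hack [16] characterised well-formedness by a condition on *all* allocations. We show that linearly many allocations suffice, and that they are easy to describe.

Let $\mathcal N$ be a strongly connected free-choice net, and let $\alpha$ point to a root $r$. The *depth* of a cluster is its distance from $r$, where one step leads from $c$ to $d$ if a transition of $T_c$ has an output in $P_d$. For each $d\in C_r$, fix a *parent transition* $\tau(d)$ that has an output in $P_d$ and whose cluster has depth one less than $d$.

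Let $t\in T_c$. Following parent transitions backwards from $c$ gives a path $r=c_0,c_1,\dots,c_k=c$. Define the allocation $\alpha_t$ by
$$\alpha_t(c_j)=\tau(c_{j+1})\ \text{ for } j<k,\qquad \alpha_t(c)=t,\qquad \alpha_t(d)=\alpha(d)\ \text{ for all other } d .$$
It points to $c$: from any cluster, follow a path of $G_\alpha$ towards $r$ until it meets some $c_j$, and then continue along $c_j,\dots,c_k$.

Let $x_t\in\{0,1\}^T$ be the indicator of the transitions $\alpha_t(d)$ with $d$ reachable from $c$ in $G_{\alpha_t}$. For each place $p$, let $z_p\in\{0,1\}^P$ be defined in the same way in the dual net.

**Proposition 3.** *$\mathcal N$ is well-formed iff every $x_t$ is a transition invariant and every $z_p$ is a place invariant.*

*Proof.* ⇒) Apply Lemma 4 to $\mathcal N$ and to its dual.

⇐) Since $x_t[t]=1$ and $z_p[p]=1$, the sums $\sum_tx_t$ and $\sum_pz_p$ are positive invariants. Lemma 1 gives $\mathrm{rank}(\mathcal N)\ge|C|-1$.

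Let $T'=T\setminus\alpha(C_r)$ and $t\in T'$. Apart from $t$, the support of $x_t$ contains only transitions of $\alpha(C_r)$ and transitions from clusters of smaller depth than that of $t$. So the matrix $(x_t[s])_{s,t\in T'}$, ordered by depth, is triangular with unit diagonal. There are thus $|T|-|C|+1$ independent transition invariants, and $\mathrm{rank}(\mathcal N)\le|C|-1$. We conclude by the rank theorem. ∎

For workflow nets, the siphon condition can be replaced by a plain graph property.

**Lemma 6.** *Let $\mathcal N$ be a free-choice workflow net such that $\mathcal N_{sc}$ is well-formed. Let $r$ be the cluster of $\mathsf f$ in $\mathcal N_{sc}$, and let $\alpha$ point to $r$. Then $\mathcal N$ is sound iff $G_\alpha$ has no cycle within $C_r$.*

*Proof.* ⇒) Suppose there is a simple cycle within $C_r$. For each of its edges $c\to d$, pick a place in $\alpha(c)^\bullet\cap P_d$, and let $S$ be the set of these places. Once $S$ holds a token, transitions of $\alpha(C_r)$ cannot empty it.

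By liveness, some reachable marking has a token in $S$. From there, fire transitions of $\alpha(C_r)$ as long as possible. Their effects are independent by Lemma 1, so no marking repeats. By boundedness, the process stops at some marking $m$. No transition outside $T_r$ can fire at $m$, so liveness forces $m$ to mark $\mathsf f$. Hence $m=\{\mathsf f:1\}$, although $m$ has a token in $S$. This is a contradiction.

⇐) Let $y$ be a semi-positive place invariant of $\mathcal N_{sc}$. If $y$ is positive on some place of a cluster $c$, then it is positive on some output of $\alpha(c)$. Repeating this step follows edges of $G_\alpha$, and so it must arrive at $P_r=\{\mathsf f\}$. Thus $y[\mathsf i]=y[\mathsf f]>0$. By Propositions 1 and 2, $\mathcal N$ is sound. ∎

**Theorem 3.** *Well-formedness of free-choice nets and soundness of free-choice workflow nets are NL-complete.*

*Proof (of membership).* Since NL = coNL [17, 25], an NL machine may evaluate NL predicates of its input and of logarithmic-size parameters, with any constant depth of nesting.

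Strong connectedness and distances between clusters are such predicates. Choose $\alpha$ and $\tau$ along shortest paths, breaking ties by least index. They can then be evaluated on demand. So can $\alpha_t$, by iterating $\tau$ from the cluster of $t$. Each entry of $x_t$ is a reachability query in $G_{\alpha_t}$, and each entry of $\Delta(x_t)$ is computed with a counter. The vectors $z_p$ are handled dually. By Proposition 3, well-formedness is in NL.

By Proposition 2 and Lemma 6, soundness needs only one further acyclicity test. Hardness is proved in the appendix. ∎

### 5.2 Liveness and boundedness

LOGCFL is the class of problems that reduce in logarithmic space to a context-free language. Equivalently, they are accepted by nondeterministic machines with logarithmic space, an auxiliary stack and polynomial time [24]. The class contains NL and is closed under complement [7].

**Lemma 7.** *Let $\mathcal N$ be a well-formed free-choice net, let $m$ be a marking, and let $U$ be its set of unmarked places, viewed as transitions of the dual net. For each cluster $r$, fix a place allocation $\beta_r$ of the dual net that points away from $r$. Then $(\mathcal N,m)$ is not live iff, in the dual net, some root $r$ is productive with respect to $\beta_r$ and $U$.*

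*Proof.* By Proposition 1, $(\mathcal N,m)$ is not live iff the dual net has a semi-positive transition invariant $x$ with support in $U$. If some root is productive, Lemma 5(1) gives such an invariant. Conversely, given $x$, choose $r$ with $x(r)>0$. If $r$ were unproductive, Lemma 5(2) would give $x(r)\le0$. ∎

**Theorem 4.** *Deciding whether a marked free-choice net is live and bounded is LOGCFL-complete. Hardness holds even for well-formed nets.*

*Proof (of membership).* We recognise the complement. Accept if the net is not well-formed, using Theorem 3. Otherwise, by Lemmas 7 and 5(1), it suffices to guess a root $r$ and a witnessing $U$-tree of the dual net with at most $|C|$ nodes.

The machine guesses this tree depth-first. It keeps the pending clusters on its stack, counts the nodes on its work tape, and evaluates $\beta_r$ on demand as in Theorem 3. It runs in polynomial time. Hardness is proved in the appendix. ∎

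## 6 Using the relaxation for short runs

To shorten a run, we would like to subtract transition invariants from its Parikh vector. In general, the result need not be the Parikh vector of a run. In a well-formed free-choice net, it is enough to retain the last transition fired in each cluster.

**Lemma 8.** *Let $\mathcal N$ be a well-formed free-choice net, and let $\sigma$ be a run from $m$ to $m'$. Let $D$ be the set of clusters that occur in $\sigma$. For $c\in D$, let $\ell(c)$ be the last transition of $T_c$ in $\sigma$. Suppose that $x\in\mathbb N^T$ satisfies*
$$m+\Delta(x)=m',\qquad x(c)=0\ \text{ for } c\notin D,\qquad x[\ell(c)]\ge1\ \text{ for } c\in D .$$
*Then some run from $m$ to $m'$ has Parikh vector $x$.*

*Proof.* For each $c\in D$, make a list that contains each $t\in T_c$ exactly $x[t]$ times and ends with $\ell(c)$. Starting from $m$, repeatedly fire and remove the head of some list, until no head can fire. Let $m''$ be the marking reached, and let $z\in\mathbb N^T$ count the remaining transitions. Then $m'=m''+\Delta(z)$. We assume that $z\neq0$ and derive a contradiction.

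Let $S\subseteq D$ be the set of clusters with $z(c)>0$. For each $c\in S$, we have $z[\ell(c)]>0$, and we can pick a place $\gamma(c)\in P_c$ that is empty in $m''$. Let $\rho(t)=z[t]/z(c)$ for $c\in S$ and $t\in T_c$. Extend $\gamma$ and $\rho$ arbitrarily to a place allocation and a routing. For every $d\in S$,
$$0\le m'[\gamma(d)]=\sum_{c\in S}A_{\rho,\gamma}[d,c]\,z(c)-z(d).\tag{3}$$

Consider the graph on $S$ with an edge $c\to d$ iff $A_{\rho,\gamma}[d,c]>0$. Let $S'$ be a strongly connected component without incoming edges. Let $B$ be the restriction of $A_{\rho,\gamma}$ to $S'$, and let $\bar z=(z(c))_{c\in S'}$. For $d\in S'$, only clusters of $S'$ contribute to the sum in (3). Hence $B\bar z\ge\bar z$, where $\bar z$ is positive. In particular, $B$ is nonzero and irreducible.

Let $v$ be a positive left eigenvector of $B$ given by (PF3). By Lemma 3,
$$v\cdot\bar z\;\le\; v\cdot B\bar z\;=\;\mathrm{sr}(B)\,v\cdot\bar z\;\le\; v\cdot\bar z .$$
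So $\mathrm{sr}(B)=1$ and $B\bar z=\bar z$. By (3), all places of $\gamma(S')$ are empty in $m'$.

Let $c$ be the cluster of $S'$ that occurs last in $\sigma$. After this occurrence of $\ell(c)$, no transition of $\sigma$ consumes from $\gamma(S')$. Therefore $\ell(c)$ has no output in $\gamma(S')$, and it contributes nothing to column $c$ of $B$. This column is nonzero by irreducibility, so $0<\rho(\ell(c))<1$.

Now set $\rho(\ell(c))$ to $0$ and rescale $\rho$ on the rest of $T_c$ so that it sums to $1$. This multiplies column $c$ of $B$ by a factor greater than $1$ and leaves the other columns unchanged. By (PF3), the new matrix has spectral radius greater than $1$. This contradicts Lemma 3. ∎

**Theorem 5.** *Let $\mathcal N$ be a well-formed free-choice net. Suppose that $m\to^*m'$ and that $m'[p]\le b$ for all $p$. Then some run from $m$ to $m'$ has length at most $(b+1)|C|^2\le(b+1)|T|^2$.*

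*Proof.* Take a run from $m$ to $m'$ with Parikh vector $x$. Let $e\in\{0,1\}^T$ be the indicator of its last transitions $\ell(c)$. Choose a minimal $x_0\in\mathbb N^T$ with $x_0\le x-e$ and $\Delta(x_0)=\Delta(x-e)$. By Lemma 8, some run from $m$ to $m'$ has Parikh vector $x_0+e$.

Let $U$ be the support of $x_0$. By minimality, no nonempty subset of $U$ has total effect zero. So, for every root $r$, we are in case (2) of Lemma 5.

The vector $e$ contains at most one transition per cluster, so $\Delta(e)[p]\ge-1$ for each place $p$. Hence
$$\Delta(x_0)[p]=m'[p]-m[p]-\Delta(e)[p]\le b+1 .$$
Lemma 5(2) now gives $x_0(r)\le(b+1)(|C|-1)$ for every cluster $r$. The run has length at most
$$(b+1)|C|(|C|-1)+|C|\le(b+1)|C|^2. \qquad ∎$$

*Example 3.* The classical pipeline shows that the bound is tight up to a constant factor. Take transitions $t_1,\dots,t_k$. For each $j<k$, add a place $p_j$ from $t_j$ to $t_{j+1}$ and a place $q_j$ from $t_{j+1}$ to $t_j$. Put $b\ge 1$ tokens on each $q_j$. This free-choice net is live, has $k$ clusters, and never has more than $b$ tokens on a place.

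The marking with $b$ tokens on each $p_j$ is reachable. Every run to it fires $t_j$ exactly $b$ more times than $t_{j+1}$, and so has length at least $b\,k(k-1)/2$. ◁

## 7 Conclusion

In a well-formed free-choice net, two graph searches expose a triangular submatrix of maximal rank. This gives a linear-time test for well-formedness, for liveness with boundedness, and for every notion of soundness considered in [6]. The same relaxation yields the exact complexity of these problems and the right order of growth for shortest runs.

The linear-time test is randomised, and we leave open whether a deterministic subquadratic algorithm exists. Our proofs use the absence of arc weights, and we have not implemented the algorithm. A natural next step is to extract an error trace from a failed test within the same time bound.

## A Appendix

### A.1 Missing proofs of Section 5

*Proof (of NL-hardness in Theorem 3).* For well-formedness, take a weakly connected directed graph with at least one edge. Turn its vertices into places and its edges into transitions. The resulting net is free-choice. If the graph is strongly connected, then a single token makes the net live and bounded. Otherwise the net is not well-formed, by Proposition 1. Strong connectedness is NL-hard.

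For soundness, we reduce from acyclicity of a nonempty directed graph $(V,E)$, which is also NL-hard. The transitions are $s$, $s'$, and $t_v$ for $v\in V$. Transition $s$ consumes from $\mathsf i$, and $s'$ produces into $\mathsf f$. For each $v\in V$, add a place from $s$ to $t_v$ and a place from $t_v$ to $s'$. For each edge $(u,v)$, add a place from $t_u$ to $t_v$. This is a free-choice workflow net.

If the graph is acyclic, then every maximal run fires each transition once and ends in $\{\mathsf f:1\}$. If it has a cycle, then the transitions on that cycle never fire, and neither does $s'$. ∎

*Proof (of LOGCFL-hardness in Theorem 4).* By [26], every language in LOGCFL is recognised by a logspace-uniform family of circuits of polynomial size and logarithmic depth. These circuits have binary AND gates, unbounded OR gates, and negations only at the inputs. As in Lohrey's hardness proof for tree automata [21], we view their evaluation as the labelling of a fixed tree.

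Fix such a circuit and its input. Let $\Gamma$ be its set of gates, $g_0$ its output gate, and $h\ge1$ its depth. Define $R\subseteq\Gamma^3$ to consist of the following triples:

- $(g,g',g'')$ for each AND gate $g$ with inputs $g'$ and $g''$;
- $(g,g',g')$ for each OR gate $g$ and each of its inputs $g'$;
- $(g,g,g)$ for each true input literal $g$.

Call a labelling of the binary tree $\{0,1\}^{\le h}$ by gates *valid* if the root carries $g_0$, each inner node forms a triple of $R$ with its two children, and each leaf carries a true input literal. The circuit accepts iff a valid labelling exists. The tree has polynomial size.

*Definition.* We build a net $\mathcal M$. Its places are $(\varepsilon,g_0)$, the pairs $(v,g)$ for each tree node $v\neq\varepsilon$ and $g\in\Gamma$, and one place $e_v$ for each leaf $v$. Its transitions are:

- $(v,g)\to(v0,g')+(v1,g'')$, for each place $(v,g)$ with $|v|<h$ and *all* $g',g''\in\Gamma$;
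- $(v,g)\to e_v$, for each leaf $v$ and *all* $g\in\Gamma$;
- one transition $t_{\mathrm{end}}$ that consumes from all places $e_v$ and produces into $(\varepsilon,g_0)$.

Let $U$ consist of $t_{\mathrm{end}}$, the transitions of the first kind with $(g,g',g'')\in R$, and those of the second kind where $g$ is a true input literal. The reduction outputs the dual of $\mathcal M$, with one token on each transition of $\mathcal M$ outside $U$ and no other tokens. It runs in logarithmic space.

*Correctness.* The net $\mathcal M$ is free-choice and strongly connected. Start with one token on $(\varepsilon,g_0)$. In every reachable marking, the places along each branch of the tree, including the place $e_v$ of its leaf, hold exactly one token in total. Every transition can fire in some run. From every reachable marking, the tokens can be pushed to the places $e_v$, after which $t_{\mathrm{end}}$ restores the initial marking. So $\mathcal M$ is well-formed, and so is its dual.

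A valid labelling gives a run over $U$ from the initial marking back to itself. Its Parikh vector is a semi-positive transition invariant with support in $U$.

Conversely, let $x$ be such an invariant. Each output place of a transition in the support of $x$ is consumed by a transition in the support of $x$. Following outputs, the support contains $t_{\mathrm{end}}$, and hence a transition that consumes $(\varepsilon,g_0)$. Starting there and choosing consuming transitions top-down yields a valid labelling.

By Proposition 1, the marked dual net is therefore live and bounded iff the circuit rejects. Since LOGCFL is closed under complement, hardness follows. ∎
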